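\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{setting}{Setting}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\renewcommand{\H}{\mathcal H}
\newcommand{\Z}{\mathcal Z}
\newcommand{\gL}{\Lambda}
\newcommand{\gG}{\Gamma}
\newcommand{\gS}{\Sigma}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\WCH}{\mathit{WCH}}
\newcommand{\CH}{\mathit{CH}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Currents on arbitrary Kleinian groups and denseness property}
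\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sasaki proved that rational geodesic currents and rational subset currents are dense in the corresponding spaces of currents on a cusped hyperbolic surface of finite area. We extend both theorems, with no finiteness assumption on the group or on the quotient. Weighted closed geodesics are dense in the space of geodesic currents for every non-elementary proper action on a proper geodesic Gromov hyperbolic space. Weighted Schottky subgroups are dense in the space of subset currents for every non-elementary discrete group of isometries of $\HH^2$ or $\HH^3$. Cusps, degenerate ends, torsion and infinitely generated groups are all allowed. The statement about Schottky subgroups is false in every dimension $n\geq 4$. For a general action, we prove that it holds as soon as the Dirac measure at the limit set can be approximated, and that it then holds for all non-elementary subgroups.
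\end{abstract}

\maketitle

\section{Introduction}

Let $\gG$ be a group acting properly on a Gromov hyperbolic space $X$, with limit set $\gL$. A geodesic current is a $\gG$-invariant Radon measure on the space of two-point subsets of $\gL$. A subset current is such a measure on the space of all closed subsets of $\gL$ with at least two points. Closed geodesics and convex cocompact subgroups define counting currents, and the denseness problem asks whether multiples of counting currents approximate every current.

For geodesic currents, Bonahon solved this problem for compact surfaces \cite{Bon86} and for hyperbolic groups \cite{Bon91}. Relative versions for free groups are due to Gupta \cite{Gup17} and Guerch \cite{Gue21}. On non-compact negatively curved manifolds, Coud\`ene and Schapira \cite{CS10} approximated the \emph{finite} invariant measures of the geodesic flow by closed orbits. Subset currents were introduced by Kapovich and Nagnibeda \cite{KN13}, who solved the problem for free groups. Sasaki solved it for closed surface groups \cite{Sas22a}; see \cite{Kap26} for a recent account. The work closest to ours is \cite{Sas22b}, where Sasaki proved both denseness theorems for cusped surfaces of finite area.

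In this paper, we prove the theorem on geodesic currents for every non-elementary proper action (Theorem \ref{thm:GC}). This covers surfaces of infinite type, hyperbolic manifolds of any dimension, and relatively hyperbolic groups with their Bowditch boundaries. We prove the theorem on subset currents for every non-elementary Fuchsian or Kleinian group (Theorem \ref{thm:SC}). The approximating subgroups are free and convex cocompact.

The proof has three steps. First, we approximate a current by an invariant measure on quasi-isometrically embedded trees. In $\HH^3$ we do this by intersecting convex hulls with a randomly placed copy of the convex hull of an auxiliary Schottky group, which has no relation to $\gG$. Second, we approximate the trees by periodic ones. Since the current may have infinite mass in $\gG\backslash X$, we have to truncate them, and this creates dead ends that the limit set does not see. Third, we take two copies of each periodic set and join corresponding dead ends. The main point is that almost all of the joining paths can be kept away from a given compact subset of $\gG\backslash X$. This uses no information about the ends of the quotient.

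Several ideas come from earlier work. The second step adapts the gluing of local patterns in \cite{Bow03, Ele10, KN13, Kap17, Sas22b}. Bowen \cite{Bow09} used Haar measure to move a free group into a lattice. The third step generalizes Sasaki's observation \cite[Section 5]{Sas22b} that, for parabolic elements $\alpha,\beta$, the closed geodesics $\alpha^n\beta^n$ converge to twice a geodesic between two cusps.
\smallskip

\noindent\textbf{Other results.}
For a general action, we reduce the denseness of weighted Schottky subgroups to the approximation of a single current, and we show that this property passes to subgroups (Theorem \ref{thm:criterion}). In $\HH^n$ with $n\geq4$, Schottky subgroups still approximate every current carried by subsets of round $2$-spheres. Example \ref{ex:four} shows that this fails for $3$-spheres. We do not decide whether the counting currents of all subgroups, free or not, are dense when $n\geq4$.

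\section{Preliminary}

In this section, we fix the terminology, state the results, and collect the facts from hyperbolic geometry that we need.

\begin{assumption}\label{assump}
Throughout, $X$ is a proper geodesic Gromov hyperbolic space and $\gG$ acts on $X$ isometrically and properly. The action is \emph{non-elementary}, that is, the limit set $\gL\subset\partial X$ has at least three points.
\end{assumption}

Balls $B(x,R)$ are closed. For $E\subset X$, let $N_c(E)$ be the union of the balls of radius $c$ centered in $E$, and let $E(\infty)$ be the set of accumulation points of $E$ in $\partial X$. The \emph{weak convex hull} $\WCH(E)$ of $E\subset X\cup\partial X$ is the union of all geodesics, possibly constant, with endpoints in $E$. A set $E\subset X$ is \emph{$\kappa$-quasi-convex} if $\WCH(E)\subset N_\kappa(E)$. In $\HH^n$ we write $\CH$ for the usual convex hull. We set $Y=\WCH(\gL)$, fix $o\in Y$, and define the \emph{height}
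\[ \rho(x)=d(x,\gG o). \]

Let $\H(\gL)$ be the space of closed subsets of $\gL$ with at least two points, with the Hausdorff topology. A subset of $\H(\gL)$ is relatively compact if and only if the weak convex hulls of its members all meet one ball.

\begin{definition}
We denote by $\SC(\gG,X)$ the space of $\gG$-invariant Radon measures on $\H(\gL)$, with the weak-$\ast$ topology. Its elements are \emph{subset currents}. The subspace $\GC(\gG,X)$ of \emph{geodesic currents} consists of those supported on the closed set of two-point subsets.

A \emph{Schottky subgroup} is a non-trivial finitely generated free subgroup $H<\gG$ whose orbit map into $X$ is a quasi-isometric embedding. Its \emph{counting current} is
\[ \eta_H=\sum_{\gamma H\in\gG/H}\delta_{\gamma\gL(H)}, \]
where $\gL(H)$ is the limit set of $H$. For a loxodromic element $g$ we write $\eta_g=\eta_{\langle g\rangle}$. Set
\begin{align*}
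\SC^s(\gG,X)&=\{c\eta_H\mid c>0,\ H<\gG\text{ Schottky}\},\\
\GC^s(\gG,X)&=\{c\eta_g\mid c>0,\ g\in\gG\text{ loxodromic}\}.
\end{align*}
\end{definition}

The measure $\eta_H$ is Radon because $\WCH(\gL(H))$ lies in a bounded neighborhood of $Ho$. It depends only on the conjugacy class of $H$, and $\eta_{H'}=[H:H']\eta_H$ for a finite-index subgroup $H'$. The elements of $\SC^s(\gG,X)$ are rational currents in the sense of \cite{Sas22b}.

We will use the following known case.

\begin{theorem}[See \cite{Bon91} and {\cite[Theorem 5.8]{KN13}}]\label{thm:free}
Let $F$ be a free group of finite rank at least $2$, acting on its Cayley tree $T$. Then $\GC^s(F,T)$ is dense in $\GC(F,T)$, and $\SC^s(F,T)$ is dense in $\SC(F,T)$.
\end{theorem}

Our main results are the next two theorems. For the fundamental group of a cusped surface of finite area, they give the two main theorems of \cite{Sas22b}.

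\begin{theorem}\label{thm:GC}
Under Assumption \ref{assump}, the set $\GC^s(\gG,X)$ is dense in $\GC(\gG,X)$.
\end{theorem}

\begin{theorem}\label{thm:SC}
Let $\gG$ be any non-elementary discrete subgroup of $\Isom(\HH^n)$.
\begin{enumerate}
\item If $n=2$ or $3$, then $\SC^s(\gG,\HH^n)$ is dense in $\SC(\gG,\HH^n)$.
\item If $n\geq4$, then the closure of $\SC^s(\gG,\HH^n)$ contains every subset current $\mu$ such that $\mu$-almost every $S$ lies in some round $2$-sphere.
\end{enumerate}
\end{theorem}

For general actions we have the following criterion.

\begin{theorem}\label{thm:criterion}
Under Assumption \ref{assump}, the following are equivalent:
\begin{enumerate}
\item $\SC^s(\gG,X)$ is dense in $\SC(\gG,X)$;
\item the Dirac measure $\delta_\gL$ lies in the closure of $\SC^s(\gG,X)$;
\item $\SC^s(\gG',X)$ is dense in $\SC(\gG',X)$ for every non-elementary subgroup $\gG'<\gG$.
\end{enumerate}
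\end{theorem}

Our reference for hyperbolic spaces is \cite{CDP90}. Let $(x|y)_w$ be the Gromov product, extended to $X\cup\partial X$. Fix $\delta\geq1$ such that all geodesic triangles, including ideal ones, are $\delta$-slim, and
\[ (x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta,\qquad |d(w,[x,y])-(x|y)_w|\leq\delta. \]
The symbol $O(1)$ denotes a quantity bounded in terms of $\delta$ and of the constant $\kappa$, when one is present. Weak convex hulls are $O(1)$-quasi-convex.

We use the stability of local quasi-geodesics \cite[Chapter 3]{CDP90} in the following form. For every $L\geq 1$ there are $R_0$ and $L'\geq L$ such that a sequence $(x_i)$ satisfying
\begin{equation}\label{eq:qg}
|i-j|/L-L\leq d(x_i,x_j)\leq L|i-j|
\end{equation}
for $|i-j|\leq R_0$ satisfies \eqref{eq:qg} with $L'$ for all $i,j$. It then lies within Hausdorff distance of a geodesic bounded in terms of $L'$ and $\delta$.

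The set $\gL$ is perfect, and the pairs of fixed points of loxodromic elements are dense in $\gL\times\gL$ \cite[Section 8.2]{Gro87}. Hence
\begin{equation}\label{eq:pairs}
\text{for all }\xi,\xi'\in\gL\text{ there are }g_j\in\gG\text{ with }g_jo\to\xi\text{ and }g_j^{-1}o\to\xi'.
\end{equation}

A sequence $x_0,\dots,x_n$ in $X$ is an \emph{$e$-chain} if $(x_{i-1}|x_{i+1})_{x_i}\leq e$ for $0<i<n$, and $d(x_i,x_{i+1})\geq4(e+\delta)$ for $0<i<n-1$. Its first and last steps may be short. The next lemma is standard.

\begin{lemma}\label{lem:chain}
An $e$-chain satisfies $(x_0|x_n)_{x_i}\leq e+2\delta$ for all $i$, and
\[ [x_0,x_n]\subset N_{e+5\delta}\Big(\bigcup_i[x_i,x_{i+1}]\Big),\qquad d(x_0,x_n)\geq\frac12\sum_i d(x_i,x_{i+1})-2(e+\delta). \]
\end{lemma}
\begin{proof}
We have $(x_0|x_{i+1})_{x_i}\leq e+\delta$ by induction. Indeed, for $0<i<n-1$ this inequality gives $(x_0|x_i)_{x_{i+1}}\geq3(e+\delta)$, and then $(x_i|x_{i+2})_{x_{i+1}}\leq e$ gives the next one. Summing proves the distance estimate. By symmetry, $(x_{i+1}|x_n)_{x_i}\geq3(e+\delta)$ for $0<i<n-1$, so $(x_0|x_n)_{x_i}\leq e+2\delta$. Thus every $x_i$ is within $e+3\delta$ of $[x_0,x_n]$, and the inclusion follows because quadrilaterals are $2\delta$-slim.
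\end{proof}

\section{Sums of rational currents}

The following proposition allows us to approximate by finite sums.

\begin{proposition}\label{prop:sum}
The closures of $\SC^s(\gG,X)$ and of $\GC^s(\gG,X)$ are closed under addition.
\end{proposition}
\begin{proof}
It suffices to approximate $c_1\eta_{H_1}+c_2\eta_{H_2}$. We may replace each $H_i$ by a conjugate of a finite-index subgroup. We claim that the two groups can then be placed in one Schottky subgroup $F$ of rank at least $2$.

If $\gL(H_1)=\gL$, then $\gG o$ lies in a bounded neighborhood of $H_1o$, so $H_1$ has finite index in $\gG$ and we take $F=H_1$. The same applies to $H_2$. Otherwise, choose $\xi_i\in\gL\setminus\gL(H_i)$. By \eqref{eq:pairs}, there are $e$ and $g\in\gG$ with $d(o,go)\geq4(e+\delta)$ and
\[ (h_1o|go)_o\leq e,\qquad(h_2o|g^{-1}o)_o\leq e\qquad(h_i\in H_i). \]
By residual finiteness, we may assume that non-trivial elements of $H_i$ move $o$ by at least $4(e+\delta)$. A reduced word in $H_1*gH_2g^{-1}$ then gives an $e$-chain such as $o,h_1o,h_1go,h_1gh_2o,h_1gh_2g^{-1}o,\dots$. By Lemma \ref{lem:chain}, this free product is a Schottky subgroup $F$.

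Identify $\partial F$ with $\gL(F)$. The map $\nu\mapsto\sum_{\gamma F\in\gG/F}\gamma_*\nu$ from subset currents of $F$ to $\SC(\gG,X)$ is linear. It is continuous, because only finitely many cosets contribute on a given compact subset of $\H(\gL)$. It sends the counting current of $H<F$ to $\eta_H$. Now apply Theorem \ref{thm:free}.
\end{proof}

\section{Approximation of trees by sequence of periodic sets}

Fix a countable set $Z$ with a free $\gG$-action and an equivariant map $Z\to X$, such that the image is $1$-dense and bounded sets have finite preimages. For example, lift a maximal $1$-separated subset of $\gG\backslash X$ to a set $I\subset X$, and take $Z=\gG\times I$. We treat elements of $Z$ as points of $X$, although distinct elements may be at distance zero. Let $Z_R$ be the finite set of elements in $B(o,R)$.

Let $\Z$ be the locally compact space of non-empty subsets of $Z$, with the product topology. For $\emptyset\neq P\subset Z_R$, define the \emph{cylinder}
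\[ \Cyl_R(P)=\{A\in\Z\mid A\cap Z_R=P\}. \]
Radon measures on $\Z$ converge if and only if their values on each of these countably many compact open sets converge.

\begin{definition}
A set $A\in\Z$ is \emph{$\kappa$-full} if $A(\infty)\in\H(\gL)$ and each of $A$ and $\WCH(A(\infty))$ lies in the $\kappa$-neighborhood of the other. A \emph{$\kappa$-lift} of $\mu\in\SC(\gG,X)$ is a $\gG$-invariant measure on $\kappa$-full sets whose image under $A\mapsto A(\infty)$ is $\mu$. It is automatically Radon.

A set $A\in\Z$ is \emph{$\kappa$-admissible} if it is $\kappa$-quasi-convex and lies in $N_\kappa(Y)$. Suppose that $A$ is invariant under a subgroup $H$ which is trivial or Schottky, and that $H\backslash A$ is finite. Then we set
\[ \eta_{H,A}=\sum_{\gamma H\in\gG/H}\delta_{\gamma A}. \]
Let $\Per_\kappa$ be the set of finite non-negative combinations of such measures with $A$ $\kappa$-admissible. Let $\Per_\kappa^1$ be the subset where, in addition, each $A$ lies in the $\kappa$-neighborhood of a geodesic segment or line.
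\end{definition}

For $S\in\H(\gL)$, set $W(S)=Z\cap N_1(\WCH(S))$. The condition $z\in W(S)$ is closed in $S$ by the Arzel\`a--Ascoli theorem. Thus $W$ is Borel, and $W_*\mu$ is a $1$-lift of $\mu$.

We will twice need to restore quasi-convexity. Let $D\subset Z$ be $\kappa$-quasi-convex, let $\emptyset\neq A\subset D$, and let $c\geq0$. Set
\begin{equation}\label{eq:plus}
A^+=A\cup\{z\in D\cap N_\kappa(\WCH(A))\mid d(z,A)>c\}.
\end{equation}
This set is within Hausdorff distance $\kappa+c$ of $\WCH(A)$. Hence it is quasi-convex, with a constant depending only on $\kappa,c,\delta$.

An \emph{$L$-tree} is a simplicial tree $T$ with vertex set $V(T)\in\Z$ such that $d_T/L-L\leq d\leq Ld_T$ on $V(T)$.

\begin{proposition}\label{prop:closing}
Let $m$ be a $\gG$-invariant measure on $L$-trees with $\kappa$-admissible vertex sets, such that $V_*m$ is Radon. Then $V_*m$ lies in the closure of $\Per_{\kappa'}$, where $\kappa'$ depends on $\kappa$ and $\delta$ but not on $L$. If almost every tree is a line, then $V_*m$ lies in the closure of $\Per^1_{\kappa''}$ for some $\kappa''$.
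\end{proposition}
\begin{proof}
Take $R_0,L'$ as in \eqref{eq:qg}, and an integer $R\geq\max\{R_0,L'^2,2\}$.

1) \emph{Gluing.} A \emph{pattern} is a pair $p=(z,\tau)$, where $\tau$ is the ball of radius $R$ about $z$ in an $L$-tree. Let $m(p)$ be the measure of the set of trees having this ball. There are finitely many patterns at each $z$, and $\gG$ acts freely on patterns. A neighbor $z'$ of $z$ in $\tau$ determines a triple $(z,z',J)$, where $J$ is the union of the balls of radius $R-1$ about $z$ and $z'$. We have
\begin{equation}\label{eq:switch}
\sum_{p\text{ determines }(z,z',J)}m(p)=\sum_{p'\text{ determines }(z',z,J)}m(p'),
\end{equation}
since both sides measure the same set of trees.

Let $N$ be a large integer. Choose a representative $p$ of each orbit of patterns with $\rho(z)\leq N$, and take $\lfloor Nm(p)\rfloor$ copies of it. This gives a finite set $\mathcal V$ of vertices $v$ with patterns $(z_v,\tau_v)$. A \emph{half-edge} is a pair $(v,z')$ with $z'$ adjacent to $z_v$ in $\tau_v$. Its \emph{type} is the orbit of its triple $(z_v,z',J)$, and the \emph{opposite} type is the orbit of $(z',z_v,J)$. Choose a maximal matching between distinct half-edges of opposite types. This makes $\mathcal V$ a finite graph. By \eqref{eq:switch}, the number of unmatched half-edges of any fixed type stays bounded as $N\to\infty$. If a type is its own opposite, this number is at most one.

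If $(v,z')$ is matched with a half-edge at $u$, a unique $\gamma\in\gG$ carries the triple of the latter to $(z',z_v,J)$. Join $(h,v)$ to $(h\gamma,u)$ for every $h\in\gG$. This defines a graph on $\gG\times\mathcal V$ which covers $\mathcal V$, with a free action of $\gG$. Give $(h,v)$ the pattern $h(z_v,\tau_v)$, and set $f(h,v)=hz_v$.

2) \emph{The components are trees.} A non-backtracking path of length at most $R$ from a vertex $x$ is mapped by $f$ to a non-backtracking path in the pattern of $x$. This follows by induction on the length, since the patterns at adjacent vertices share the tree $J$. Hence the image of every non-backtracking path satisfies \eqref{eq:qg} with $L'$, and there are no cycles. Two vertices of one component with the same image are at distance at most $L'^2\leq R$, so they coincide. Thus $f$ identifies each component with an $L'$-tree. The stabilizer of a component acts on it freely and cocompactly, so it is trivial or Schottky. Let $m_N$ be $1/N$ times the sum, over all components, of the Dirac measures at these $L'$-trees.

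3) \emph{Convergence.} Fix $z$. For large $N$, exactly $\lfloor Nm(p)\rfloor$ vertices over $z$ have the pattern $p$. The number of vertices over $B(z,RL)$ with an unmatched half-edge is bounded, and each component has at most one vertex over $z$. Thus all but boundedly many vertices over $z$ have no unmatched half-edge within distance $R$. By induction on the radius, $f$ maps the ball of radius $R$ about such a vertex onto its pattern. So the $m_N$-measure of each possible ball of radius $R$ about $z$ tends to its $m$-measure.

If $z\in Z_s$ is a vertex of an $L'$-tree $T$ and $R\geq L'(2s+L')$, this ball determines $V(T)\cap Z_s$. Letting $R\to\infty$ and taking a diagonal sequence, we obtain measures $m_k$ on periodic $L'$-trees with $V_*m_k\to V_*m$. All their vertices lie in $N_\kappa(Y)$.

4) \emph{Uniform quasi-convexity.} Replace each vertex set $A$ by the set $A^+$ of \eqref{eq:plus}, using the $1$-quasi-convex set $D=Z$ and $c=\kappa+2\delta+1$. The new measures lie in $\Per_{\kappa'}$ with $\kappa'=O(1)$. We check that their limit is unchanged.

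The sets $A$ are $q$-quasi-convex for some $q=q(L',\delta)$. Suppose that $z\in Z_s\cap(A^+\setminus A)$. Then $z$ is within $1$ of a point $x\in[u,v]$ with $u,v\in A$. If $d(x,u)>q+3\delta$, replace $u$ by a point of $A$ within $q$ of the point of $[x,u]$ at distance $q+3\delta$ from $x$. Do the same for $v$. The new geodesic $[u,v]$ passes within $2\delta$ of $x$, and $u,v\in Z_{s'}$ for $s'=s+2q+\kappa+3\delta+1$. Since $d(z,A)>c$, the non-empty set $A\cap Z_{s'}$ is not the intersection of $Z_{s'}$ with a $\kappa$-quasi-convex set. So $A$ belongs to one of finitely many $V_*m$-null cylinders, whose $V_*m_k$-measures tend to zero.

Finally, if almost every tree is a line, the components are finite paths or lines. They are uniform quasi-geodesics, so the sets $A^+$ lie uniformly close to geodesics.
\end{proof}

\section{Divergent limit points}

We call $\xi\in\gL$ \emph{divergent} if $\rho$ tends to infinity along a geodesic ray to $\xi$; equivalently, $\xi$ is not conical. The two lemmas of this section take the place of the geometry of cusps. The first says that a divergent ray can be turned around without losing much height.

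\begin{lemma}\label{lem:turn}
Let $\xi\in\gL$ be divergent, and suppose that $\rho\geq s$ on a ray $[y,\xi)$. For every $M>0$ there is $g\in\gG$ such that $(gy|\xi)_y\geq M$, $(g^{-1}y|\xi)_y\geq M$, and $\rho\geq s-O(1)$ on every geodesic $[y,gy]$.
\end{lemma}
\begin{proof}
Let $C=O(1)$ be large, and set $N=\rho(y)+M+C$. Choose $T$ such that $\rho>N+C$ on the ray from time $T$ on. Take $y_j\in\gG y$ converging to $\xi$. The geodesic $[y,y_j]$ stays $O(1)$-close to the ray for a time tending to infinity. Let $p_j$ be its first point from time $T$ on with $\rho(p_j)\leq N$; it exists for large $j$ since $\rho(y_j)=\rho(y)$. Then $p_j\to\xi$. On the subsegment $\sigma_j=[y,p_j]$ we have $\rho\geq s-O(1)$, and $\rho\geq N$ from time $T$ on.

The action on $\{\rho\leq N\}$ is cocompact. Hence there are arbitrarily large $i,j$ and $g\in\gG$ with
\[ d(p_i,gp_j)\leq1,\qquad|d(y,p_i)-d(y,p_j)|\geq T+M+C+1. \]
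In particular, $d(y,gy)\geq T+M+C$. Every geodesic $[y,gy]$ lies within $2\delta+1$ of $\sigma_i\cup g\sigma_j$, which gives the bound on $\rho$.

A point of $g\sigma_j$ either has height at least $N$ or is within $T$ of $gy$. In both cases its distance from $y$ is at least $M+C$. Thus $(gy|p_i)_y\geq M+C-\delta-1$, and so $(gy|\xi)_y\geq M$ when $i$ is large. Exchanging $i,j$ and replacing $g$ by $g^{-1}$ gives the other inequality.
\end{proof}

Given $r>0$, we write $A^\flat=\{z\in A\mid\rho(z)\leq r\}$ for $A\in\Z$. The second lemma is an application of the mass transport principle (see \cite{BLPS99}).

\begin{lemma}\label{lem:recurrence}
Let $\hat\mu$ be a $\kappa$-lift of a subset current. For $\hat\mu$-almost every $A$ with $A^\flat\neq\emptyset$, every point of $A(\infty)\setminus A^\flat(\infty)$ is divergent.
\end{lemma}
\begin{proof}
Fix an integer $N$. If $A^\flat\neq\emptyset$, let each $z\in A$ with $\rho(z)\leq N$ divide a unit mass equally among its nearest points in $A^\flat$. Write $F(A,z,y)$ for the mass sent from $z$ to $y$. Let $I$ be a set of representatives of $\gG\backslash Z$. Since $\hat\mu$ is invariant and the action on $Z$ is free,
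\[ \sum_{y\in I}\sum_{z\in Z}\int F(A,z,y)\,d\hat\mu=\sum_{z\in I}\sum_{y\in Z}\int F(A,z,y)\,d\hat\mu. \]
The right side is finite, because only finitely many $z\in I$ have $\rho(z)\leq N$. So for almost every $A$, every point receives finite mass for every $N$.

Take such an $A$, and suppose that $\xi\in A(\infty)\setminus A^\flat(\infty)$ is not divergent. Since $A$ is full, there are $z_j\in A$ of bounded height converging to $\xi$. Fix $y_0\in A^\flat$. There is $M$ with $(y|z_j)_{y_0}\leq M$ for all $y\in A^\flat$ and all large $j$. If $y$ is nearest to $z_j$, then $d(z_j,y)\leq d(z_j,y_0)$, whence $d(y,y_0)\leq2M$. A finite set thus receives infinite mass, a contradiction.
\end{proof}

\section{Doubling of periodic sets}

In this section, we pass from periodic sets to counting currents. Replacing $\eta_{H,A}$ by $\eta_H$ would not work; for instance, every $H$ may be trivial.

\begin{proposition}\label{prop:double}
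If a $\kappa$-lift of $\mu$ lies in the closure of $\Per_\kappa$, then $\mu$ lies in the closure of $\SC^s(\gG,X)$. If the lift lies in the closure of $\Per_\kappa^1$, then $\mu$ lies in the closure of $\GC^s(\gG,X)$.
\end{proposition}

The proof occupies the rest of the section. We use two immediate consequences of hyperbolicity.
\begin{enumerate}
\item[(F1)] If $y\in N_\kappa(\WCH(S))$, there are $\xi_1,\xi_2\in S$ with $(\xi_1|\xi_2)_y\leq\kappa+\delta$. For any such pair and any $w\in X$, we have $(w|\xi_i)_y\leq\kappa+2\delta$ for some $i$.
\item[(F2)] If $A$ is $\kappa$-full, a ray from a point of $A$ to a point of $A(\infty)$ stays within $O(1)$ of $A$.
\end{enumerate}

\begin{setting}
Let $\nu_k\in\Per_\kappa$ converge to a $\kappa$-lift $\hat\mu$ of $\mu$. Set
\[ a=3\kappa+3\delta,\qquad b=4(a+\delta),\qquad e=b+\delta,\qquad\ell=4(e+\delta). \]
These constants are $O(1)$. Fix $\eps>0$ and finitely many compactly supported continuous functions on $\H(\gL)$. Let $\varphi$ denote any one of them. Choose $r_0$ such that $\varphi(S)\neq0$ implies that $\WCH(S)$ meets $B(o,r_0)$. Set $r_1=r_0+C$, where $C=O(1)$ is sufficiently large. Finally, fix a number $r$, sufficiently large in terms of all these data. We use this $r$ in the definition of $A^\flat$.
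\end{setting}

\begin{definition}
A \emph{turn} at $y$ toward $\xi\in\gL$ is an element $g\in\gG$ with $(gy|\xi)_y\geq\ell$ and $(g^{-1}y|\xi)_y\geq\ell$. It is \emph{high} if $\rho>r/2$ on every geodesic $[y,gy]$.

A point $y\in A^\flat$ is \emph{good} for $A$ if there are $\xi_1,\xi_2\in\gL$ with $(\xi_1|\xi_2)_y\leq\kappa+\delta$ such that, for each $i$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $(z|\xi_i)_y>b$ for some $z\in A^\flat$;
\item[(ii)] there is a high turn at $y$ toward $\xi_i$.
\end{enumerate}
Let $\mathcal B_y$ be the set of $A\in\Z$ such that $y\in A^\flat$ and $y$ is not good for $A$.
\end{definition}

Turns always exist, by \eqref{eq:pairs}. Since $\gL$ is compact and $\gG\backslash Z^\flat$ is finite, there is a constant $L_r$ such that for all $y\in Z^\flat$ and $\xi\in\gL$ some turn at $y$ toward $\xi$ satisfies $d(y,gy)\leq L_r$.

\begin{lemma}\label{lem:bad}
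For every $y\in Z$, we have $\nu_k(\mathcal B_y)\to0$.
\end{lemma}
\begin{proof}
Goodness of $y$ is witnessed by at most two further points of $A$, so it is an open condition. Hence $\mathcal B_y$ is compact, and it suffices to show that $\hat\mu(\mathcal B_y)=0$.

Let $A$ be a $\kappa$-full set with $y\in A^\flat$ that satisfies the conclusion of Lemma \ref{lem:recurrence}. Take $\xi_1,\xi_2\in A(\infty)$ as in (F1), and suppose that (i) fails for $\xi_i$. Then $\xi_i\notin A^\flat(\infty)$, so $\xi_i$ is divergent. By (F2), each point of $[y,\xi_i)$ beyond time $b+O(1)$ is within $O(1)$ of some $z\in A$ with $(z|\xi_i)_y>b$. Such a $z$ has $\rho(z)>r$. Therefore $\rho\geq r-O(1)$ on the whole ray. Since $r$ is large, Lemma \ref{lem:turn} gives (ii).
\end{proof}

\begin{setting}
Fix one of the measures $\eta_{H,A}$ occurring in $\nu_k$. By residual finiteness, after passing to a normal subgroup of finite index and changing the coefficient, we may assume that each non-trivial element of $H$ moves every point of $A$ by at least $\ell$.
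\end{setting}

For $y\in A^\flat$ and $w\in X$, a \emph{successor of $y$ away from $w$} is a point $y'\in A^\flat$ with $d(y,y')\geq b$ and $(w|y')_y\leq a$. We call $y$ a \emph{tip} if it has no successor away from some $w$. Choose a maximal $H$-invariant set $Q$ of tips with mutual distances at least $\ell$. Every tip is within $\ell$ of $Q$.

Let $y\in Q$, and let $w$ witness that $y$ is a tip. By (F1), choose $\xi\in\gL$ with $(w|\xi)_y\leq\kappa+2\delta$. If $y$ is good, choose it among the two points in the definition of goodness. We have $(z|\xi)_y\leq b$ for all $z\in A^\flat$, since otherwise $z$ would be a successor away from $w$. So we can choose a turn $g_y$ at $y$ toward $\xi$ which is high if $y$ is good, and which satisfies $d(y,g_yy)\leq L_r$ otherwise. As $H$ acts freely on $Q$, we can arrange that $g_{hy}=hg_yh^{-1}$ for $h\in H$. Hyperbolicity gives
\begin{equation}\label{eq:hair}
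d(y,g_y^{\pm1}y)\geq\ell,\qquad(z|g_y^{\pm1}y)_y\leq e\quad\text{for all }z\in A^\flat.
\end{equation}

We define a bipartite graph $\mathcal G$ with a $\gG$-action. Its vertex set is $(\gG/H)\times\{1,2\}$. For $v=(\gamma H,i)$, set $A_v=\gamma A$ and $Q_v=\gamma Q$. The edges are the pairs $(\gamma,y)\in\gG\times Q$, modulo $(\gamma h,y)\sim(\gamma,hy)$ for $h\in H$. The edge $(\gamma,y)$ joins $(\gamma H,1)$ to $(\gamma g_yH,2)$, and its \emph{feet} at these vertices are $\gamma y$ and $\gamma g_yy$. The edges at $v=(\gamma H,i)$ correspond bijectively to their feet $\gamma y\in Q_v$. The other foot is $\gamma g_yy$ if $i=1$, and $\gamma g_y^{-1}y$ if $i=2$.

Take a non-backtracking path from $v$ to $v'$, and points $z\in A_v^\flat$ and $z'\in A_{v'}^\flat$. By \eqref{eq:hair}, the sequence consisting of $z$, the successive feet, and $z'$ is an $e$-chain. We call it the \emph{chain from $z$ to $z'$}.

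For a component $\mathcal C$ of $\mathcal G$, let $U_{\mathcal C}$ be the union of the sets $A^\flat_v$ over its vertices, and let $S_{\mathcal C}=U_{\mathcal C}(\infty)$. Set
\[ \zeta_{H,A}=\frac12\sum_{\mathcal C:\ S_{\mathcal C}\neq\emptyset}\delta_{S_{\mathcal C}}. \]

\begin{lemma}\label{lem:schottky}
The measure $\zeta_{H,A}$ is zero or belongs to $\SC^s(\gG,X)$. If $A$ lies in the $\kappa$-neighborhood of a geodesic, it is zero or belongs to $\GC^s(\gG,X)$.
\end{lemma}
\begin{proof}
We may assume $A^\flat\neq\emptyset$. If $Q=\emptyset$, then $\zeta_{H,A}$ is $\eta_H$, or zero when $H$ is trivial. Suppose $Q\neq\emptyset$, so that $\gG$ is transitive on components. Going many times around a cycle of $\mathcal G$ would contradict Lemma \ref{lem:chain}, so each component $\mathcal C$ is a tree. Its stabilizer $H'$ has trivial edge stabilizers. The quotient graph has two vertices and $n=\#(H\backslash Q)$ edges. Hence $H'\cong H*H*F_{n-1}$ is free of finite rank.

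Fix $z\in U_{\mathcal C}$. Since $H$ is quasi-isometrically embedded and $H\backslash A^\flat$ is finite, the word length of $h\in H'$ is bounded by an affine function of the length of the chain from $z$ to $hz$. By Lemma \ref{lem:chain}, $H'$ is trivial or Schottky. As $H'\backslash U_{\mathcal C}$ is finite, $S_{\mathcal C}=\gL(H')$. Thus $\zeta_{H,A}$ is zero or $\frac12\eta_{H'}$.

Suppose now that $A$ lies within $\kappa$ of a geodesic, and order $A^\flat$ by a nearest-point projection to it. If $y$ lies between $y_-,y_+\in A^\flat$, then $(y_-|y_+)_y\leq3\kappa$. If both are at distance at least $b$ from $y$, then for every $w$ one of them is a successor. When $H$ is non-trivial, it is cyclic and $A^\flat$ is unbounded in both directions, so there are no tips. When $H$ is trivial, every tip is within $b$ of the first or the last point of $A^\flat$. Since $\ell>2b$, we get $n\leq2$, and $H'$ is cyclic.
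\end{proof}

A vertex $v$ is \emph{central} if $A_v$ meets $Z_{r_1}$. An edge is \emph{near} if some geodesic between its feet meets $B(o,r/2)$. We put $\varphi(\emptyset)=0$.

\begin{lemma}\label{lem:compare}
Let $\mathcal C$ be a component of $\mathcal G$.
\begin{enumerate}
\item If $\mathcal C$ has $n$ near edges, it has at most $n+1$ central vertices.
\item If $\mathcal C$ has no near edge and no central vertex, then $\varphi(S_{\mathcal C})=0$.
\item Suppose that $\mathcal C$ has no near edge, that $v\in\mathcal C$ is central, and that $A_v\cap Z_r=A'\cap Z_r$ for a $\kappa$-full set $A'$. Then $|\varphi(S_{\mathcal C})-\varphi(A'(\infty))|\leq\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma \ref{lem:chain} to a chain between two points of $Z_{r_1}$. All its feet lie within $2r_1+O(1)$ of $o$. So the subtree spanned by the central vertices consists of near edges.

(2) If $\varphi(S_{\mathcal C})\neq0$, a geodesic between two points of $U_{\mathcal C}$ passes within $r_0+O(1)$ of $o$. By Lemma \ref{lem:chain}, so does a segment of the chain between them. There is no near edge, so both ends of this segment lie in one $A_v$. By quasi-convexity and the choice of $r_1$, the vertex $v$ is central.

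(3) Fix $x\in A_v\cap Z_{r_1}$, and set $t=r/4$ and $S'=A'(\infty)$. We claim that every point of either of the sets $S_{\mathcal C}$, $S'$ has Gromov product at $x$ at least $t-O(1)$ with some point of the other. The Hausdorff distance between the two sets then tends to zero uniformly as $r\to\infty$, and (3) follows from the uniform continuity of $\varphi$.

Let $\xi\in S_{\mathcal C}$, and take $u\in U_{\mathcal C}$ very close to $\xi$. Let $x_1$ be the point following $x$ in the chain from $x$ to $u$. It is $u$ or a foot, so $d(o,x_1)>r/2$. By Lemma \ref{lem:chain}, $(x_1|u)_x\geq t$. The point of $[x,x_1]$ at distance $t$ from $x$ is within $\kappa$ of some $y\in A_v\cap Z_r\subset A'$. By (F1), there is $\xi'\in S'$ with $(x|\xi')_y\leq\kappa+2\delta$. Then $(y|\xi')_x\geq t-O(1)$, and hence $(\xi|\xi')_x\geq t-O(1)$.

Conversely, let $\xi'\in S'$. By (F2), there is $y_0\in A'\cap Z_r\subset A_v^\flat$ with $(y_0|\xi')_x\geq t-O(1)$. Put $y_{-1}=x$. As long as possible, choose a successor $y_{j+1}\in A_v^\flat$ of $y_j$ away from $y_{j-1}$. These points form an $a$-chain, so
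\[ (y_j|\xi')_x\geq t-O(1)\qquad(j\geq0). \]
If the process never stops, the $y_j$ accumulate at a point of $S_{\mathcal C}$, which is the required point. Otherwise it stops at a tip, and there is $y\in Q_v$ with $(y|\xi')_x\geq t-O(1)$. Let $U'$ be the part of $U_{\mathcal C}$ coming from the vertices beyond the edge with foot $y$. Every $u\in U'$ satisfies $(x|u)_y\leq e+2\delta$, so $(u|\xi')_x\geq t-O(1)$. It remains to see that $U'$ is unbounded.

This is clear if $H$ is non-trivial. If $H$ is trivial, the process always stops. Apply it to two points $\xi_1,\xi_2\in S'$ with $(\xi_1|\xi_2)_x\leq\kappa+\delta$. Since $t$ is large, we obtain two distinct points of $Q_v$. So every vertex of $\mathcal G$ has degree at least two, and $U'$ is unbounded by Lemma \ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:double}]
The set $\mathcal K=\{A\in\Z\mid A\cap Z_{r_1}\neq\emptyset\}$ is a finite disjoint union of cylinders $\Cyl_r(P)$. Let $\mathcal N$ be the union of the $\hat\mu$-null ones. In each of the others choose a $\kappa$-full set $A_P$, and define $\Phi=\varphi(A_P(\infty))$ on that cylinder. Set $\Phi=0$ elsewhere.

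By (F1) and (F2), the limit sets of two $\kappa$-full sets in one of these cylinders are close, in the sense of the claim in Lemma \ref{lem:compare}(3). Hence
\begin{equation}\label{eq:Phi}
\left|\int\Phi\,d\hat\mu-\int\varphi\,d\mu\right|\leq\eps\,\hat\mu(\mathcal K).
\end{equation}

For each component $\mathcal C$, compare $\varphi(S_{\mathcal C})$ with $\sum_{v\in\mathcal C}\Phi(A_v)$ using Lemma \ref{lem:compare}. If there are $n\geq1$ near edges, the difference is at most $3n\max|\varphi|$. If there is none, the difference is zero unless there is a central vertex $v$, which is then unique. In that case it is at most $\max|\varphi|$ if $A_v\in\mathcal N$, and at most $\eps$ otherwise.

If the edge $(\gamma,y)$ is near, then $g_y$ is not high. Thus its foot $z=\gamma y$ lies in $Z_{r+L_r}$, and $\gamma A\in\mathcal B_z$. The edge is determined by $\gamma H$ and $z$. Summing over components and dividing by two, we obtain
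\begin{multline*}
\left|\int\varphi\,d\zeta_{H,A}-\int\Phi\,d\eta_{H,A}\right|\\
\leq\eps\,\eta_{H,A}(\mathcal K)+\max|\varphi|\Big(\eta_{H,A}(\mathcal N)+2\sum_{z\in Z_{r+L_r}}\eta_{H,A}(\mathcal B_z)\Big).
\end{multline*}

Let $\zeta_k$ be obtained from $\nu_k$ by replacing each $\eta_{H,A}$ with $\zeta_{H,A}$. The finite set $Z_{r+L_r}$ does not depend on $k$. So Lemma \ref{lem:bad} and \eqref{eq:Phi} give
\[ \limsup_{k\to\infty}\left|\int\varphi\,d\zeta_k-\int\varphi\,d\mu\right|\leq2\eps\,\hat\mu(\mathcal K). \]
The set $\mathcal K$ does not depend on $\eps$. The proposition now follows from Lemma \ref{lem:schottky} and Proposition \ref{prop:sum}.
\end{proof}

\section{Proof of denseness property of rational geodesic currents}

We prove Theorem \ref{thm:GC}. Let $\mu\in\GC(\gG,X)$. Since geodesics in $X$ need not be unique, we use an auxiliary random choice to represent $\mu$ by lines.

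There is $c=O(1)$ such that, for every two-point set $S$, the set $W(S)$ is within Hausdorff distance $c$ of each geodesic joining the points of $S$. Let $Z^1,Z^2,\dots$ be independent random subsets of $Z$, each containing every element independently with probability $1/2$. Call $z\in Z^j$ \emph{isolated} if no other element of $Z^j$ is within $20c$ of it. At step $j$, select all isolated elements of $Z^j$ that belong to $W(S)$ and are farther than $20c$ from all elements selected before. Almost surely, every element of $Z$ is isolated at some step. So the selected set $A$ is a maximal subset of $W(S)$ with mutual distances greater than $20c$.

Order $A$ by projection to a geodesic joining the points of $S$. For distinct $z,z',z''\in A$, the point $z$ lies between the other two if and only if $(z'|z'')_z\leq3c$. Hence the order is canonical up to reversal. Joining consecutive elements gives a line $T$, which is an $L$-tree with $L=O(1)$. Its vertex set is $O(1)$-full and $O(1)$-admissible.

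The construction is Borel and equivariant, and the law of $(Z^j)$ is $\gG$-invariant. Let $m$ be the image of the product of $\mu$ and this law. Then $V_*m$ is an $O(1)$-lift of $\mu$. By Proposition \ref{prop:closing}, it lies in the closure of $\Per_\kappa^1$ for all large $\kappa$. Proposition \ref{prop:double} completes the proof. \qed

\section{Proof of denseness property of rational subset currents}

For a general $S$, the set $W(S)$ is not quasi-isometric to a tree. We cut it into pieces that are.

\begin{definition}
An \emph{$L$-tree-like set} is a set $D\in\Z$ together with a pseudo-metric $d'$ on $D$ such that $d'/L-L\leq d\leq Ld'+L$, and $d'$ is pulled back from the vertex set of a simplicial tree by some map $\pi$.
\end{definition}

\begin{lemma}\label{lem:voronoi}
Let $(D,d')$ be $L$-tree-like, and let $A\subset D$ be non-empty and $\kappa$-quasi-convex. Any injective labeling $Z\to[0,1]$ determines an $L_1$-tree with vertex set $A$, where $L_1$ depends only on $L$ and $\kappa$. The construction is Borel and equivariant.
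\end{lemma}
\begin{proof}
Let $T$ be the subtree spanned by $\pi(A)$; it is determined by $d'$. Any two points of $A$ are joined by a sequence in $A$ with steps at most $2\kappa+1$. So every vertex of $T$ is within a uniformly bounded distance of $\pi(A)$.

Subsets of $A$ that are bounded for $d'$ are finite. In each fiber of $\pi|_A$, take the element of least label as its representative. Assign each vertex of $T$ to the representative with the nearest image, breaking ties by least label. If a vertex is assigned to $z$, so is every vertex between it and $\pi(z)$. The cells are therefore subtrees of uniformly bounded diameter. Collapsing them gives a tree on the set of representatives. Attach every other element of $A$ as a leaf to the representative of its fiber. Adjacent vertices are at uniformly bounded distance in $X$, and the tree distance is at most $d'+2$.
\end{proof}

\begin{proposition}\label{prop:cut}
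Let $\mu\in\SC(\gG,X)$ be concentrated on an invariant Borel set $\mathcal S$. Suppose that there is $\kappa$ with the following property. For all $R\geq1$ and $\eps>0$, there are $L$ and an equivariant Borel family $(\theta_S)_{S\in\mathcal S}$ of measures on $\kappa$-quasi-convex $L$-tree-like sets, such that $\sup_S\theta_S\{z\in D\}<\infty$ for each $z\in Z$, and
\begin{equation}\label{eq:folner}
\theta_S\{D\supset W(S)\cap Z_R\}\geq1-\eps,\qquad\theta_S\{D\cap Z_R\neq\emptyset\}\leq1+\eps
\end{equation}
whenever $W(S)\cap Z_R\neq\emptyset$. Then $\mu$ lies in the closure of $\SC^s(\gG,X)$.
\end{proposition}
\begin{proof}
Choose $c=O(1)$ with $N_\kappa(\WCH(W(S)))\subset N_c(W(S))$ for all $S$. When $W(S)\cap D\neq\emptyset$, set $A=(W(S)\cap D)^+$, using \eqref{eq:plus} with these $D,\kappa,c$. Then $A$ is $O(1)$-admissible, and $A\subset D\cap N_c(W(S))$. Apply Lemma \ref{lem:voronoi} with independent uniform labels, and integrate against $d\theta_S\,d\mu(S)$. This gives an invariant measure $m$ on $L_1$-trees, and $V_*m$ is Radon.

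Fix $\emptyset\neq P\subset Z_s$, and let $R\geq s+c$. The equality $A\cap Z_s=P$ forces $W(S)$ to meet $Z_{s+c}$ and $D$ to meet $Z_R$. If $D\supset W(S)\cap Z_R$, then \eqref{eq:plus} adds no element of $Z_s$, so $A\cap Z_s=W(S)\cap Z_s$. By \eqref{eq:folner},
\[ \big|V_*m(\Cyl_s(P))-W_*\mu(\Cyl_s(P))\big|\leq2\eps\,\mu\{S\mid W(S)\cap Z_{s+c}\neq\emptyset\}. \]
Thus $V_*m\to W_*\mu$ as $R\to\infty$ and $\eps\to0$. By Proposition \ref{prop:closing}, all the measures $V_*m$ lie in the closure of one set $\Per_{\kappa'}$, because $\kappa'$ is independent of $L_1$. Hence so does $W_*\mu$, and Proposition \ref{prop:double} applies.
\end{proof}

The next lemma is where dimension three is used. For $E\subset\HH^3$, write $N_{-R}(E)=\{x\mid B(x,R)\subset E\}$.

\begin{lemma}\label{lem:fat}
For all $R,\eps>0$ there is a Schottky group $F<\Isom(\HH^3)$ such that $E=\CH(\gL(F))$ satisfies
\[ \vol(F\backslash N_R(E))<(1+\eps)\,\vol(F\backslash N_{-R}(E)). \]
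\end{lemma}
\begin{proof}
Let $G$ be a quasi-Fuchsian, non-Fuchsian group of a closed surface $\gS$ of genus two, and let $E_G=\CH(\gL(G))$. By a theorem of Thurston (see \cite{EM87}), each of the two components of $\partial E_G$ is intrinsically isometric to $\HH^2$. So $G\backslash\partial E_G$ has area $8\pi$. Every point within $R+1$ of $\partial E_G$ has an intrinsic unit disk of $\partial E_G$ within distance $R+2$. By Fubini's theorem,
\[ \mathrm{area}(B_{\HH^2}(1))\cdot\vol(G\backslash N_{R+1}(\partial E_G))\leq8\pi\,\vol(B_{\HH^3}(R+2)). \]
By \cite[Theorem 1.2]{Bro03}, the volume of $G\backslash E_G$ equals the Weil--Petersson distance between the two conformal boundary components, up to uniform additive and multiplicative errors. This distance is unbounded. So we can fix $G$ with
\begin{equation}\label{eq:qf}
\vol(G\backslash N_R(E_G))<(1+\eps)\,\vol(G\backslash N_{-R-1}(E_G)).
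\end{equation}

Give $\gS$ a hyperbolic metric and cut it along a non-separating simple closed geodesic. Let $\gS_N$ be the union of $N$ consecutive copies of the cut surface in the associated infinite cyclic cover. The group $F_N=\pi_1(\gS_N)<G$ is free and quasi-convex in $G$, so it is Schottky. The cosets of $F_N$ correspond to the points of $F_N\backslash\HH^2$ over a base point of $\gS$ off the geodesic. The convex core $\gS_N$ contains $N$ of these points, and only boundedly many points lie within any fixed distance of $\partial\gS_N$. Therefore
\[ \frac1N\eta_{F_N}\longrightarrow\delta_{\gL(G)} \]
as subset currents of $G$. This statement concerns only the action on $\partial G$, so it also holds for the action on $\HH^3$.

Set $E_N=\CH(\gL(F_N))$, and let $\Delta$ be a bounded fundamental domain for $G$ on $N_R(E_G)$. Then
\[ \vol(F_N\backslash N_{\pm R}(E_N))=\int_\Delta\eta_{F_N}\{S\mid x\in N_{\pm R}(\CH(S))\}\,dx. \]
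The sets in the integrand lie in one compact set, so the integrand is at most $(1+o(1))N$, uniformly in $x$. If $x\in N_{-R-1}(E_G)$, then $B(x,R)\subset\CH(S)$ for all $S$ near $\gL(G)$, as one sees in the Klein model. For such $x$ the integrand is at least $(1-o(1))N$. By Fatou's lemma and \eqref{eq:qf}, we can take $F=F_N$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SC}]
Extending an action on $\HH^2$ to $\HH^3$ changes neither the currents nor the Schottky subgroups. So let $n\geq3$, and let $\mathcal S$ be the closed set of those $S\in\H(\gL)$ that lie in a round $2$-sphere. For $n=3$ this is all of $\H(\gL)$. We verify the hypothesis of Proposition \ref{prop:cut}.

Take $F$ and $E$ from Lemma \ref{lem:fat} for $R+1$ and $\eps$, and fix $x_0\in E$. Let $\Pi\subset\HH^n$ be a totally geodesic $3$-plane, and let $\mathcal I(\Pi)$ be the set of isometries $\iota\colon\HH^3\to\Pi$. Since $\Isom(\HH^3)$ is unimodular, Haar measure gives a canonical measure on $\mathcal I(\Pi)/F$. We normalize it so that, for $x\in\Pi$ and every $F$-invariant Borel set $E'\subset\HH^3$, the set $\{\iota F\mid x\in\iota E'\}$ has measure
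\[ \vol(F\backslash E')\big/\vol(F\backslash N_{-R-1}(E)). \]

Set $D=Z\cap N_1(\iota E)$, which is $2$-quasi-convex. For almost every $\iota$, each $z\in D$ has a unique nearest point $\iota(\pi(z)x_0)$ in $\iota(Fx_0)$, where $\pi(z)\in F$. Pull back the metric of the Cayley tree of $F$ by $\pi$. The result depends only on $\iota F$, and it makes $D$ an $L$-tree-like set, with $L$ depending only on $F$ and $x_0$. Let $\theta_\Pi$ be the resulting measure on tree-like sets.

Let $o'$ be the projection of $o$ to $\Pi$, and let $S\subset\partial\Pi$. If $o'\in\iota N_{-R-1}(E)$, then $D\supset W(S)\cap Z_R$. If $D$ meets $Z_R$, then $o'\in\iota N_{R+1}(E)$. Hence $\theta_\Pi$ satisfies \eqref{eq:folner}. Projecting $z$ in place of $o$ gives $\theta_\Pi\{z\in D\}\leq1+\eps$.

For $S\in\mathcal S$, the pointwise stabilizer of $\CH(S)$ in $\Isom(\HH^n)$ is compact, and it acts transitively on the $3$-planes containing $\CH(S)$. Let $\theta_S$ be the average of $\theta_\Pi$ over these planes, with respect to the invariant probability measure. This family is Borel and equivariant under all of $\Isom(\HH^n)$ before $Z$ is introduced, hence under $\gG$. Proposition \ref{prop:cut} applies.
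\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Clearly (3) implies (1), and (1) implies (2). Suppose that $c_k\eta_{H_k}\to\delta_\gL$ with $H_k$ Schottky, and let $\gG'<\gG$ be non-elementary. Take $o\in\WCH(\gL(\gG'))$. The set $Z$ chosen for $\gG$ also serves for $\gG'$.

There is $c=O(1)$ such that, for each $R$, we have $W(\gL)\cap Z_R\subset N_c(\WCH(S))$ for all $S$ in a neighborhood of $\gL$ in $\H(\gL)$. Set $D_k=Z\cap N_c(\WCH(\gL(H_k)))$. This set is $O(1)$-quasi-convex, and $H_k$ acts on it freely with finite quotient. An equivariant map from $D_k$ to the vertices of the Cayley tree of $H_k$ makes it tree-like. Set
\[ \theta_k=c_k\sum_{\gamma H_k\in\gG/H_k}\delta_{\gamma D_k}. \]
The $c_k\eta_{H_k}$-measure of every relatively compact neighborhood of $\gL$ tends to $1$. So for large $k$, the constant family $\theta_S=\theta_k$ satisfies \eqref{eq:folner}. It is $\gG'$-equivariant, and Proposition \ref{prop:cut} applies to every subset current of $\gG'$.
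\end{proof}

We end by showing that the dimensions in Theorem \ref{thm:SC} are optimal. The argument is an elementary form of Bowen's $L^2$-Betti number obstruction \cite{Bow15}.

\begin{example}\label{ex:four}
Let $\gG$ be the fundamental group of a closed hyperbolic $4$-manifold. Then $\chi(\gG)>0$ by the Chern--Gauss--Bonnet theorem. Take a locally finite invariant cover of $\HH^4$ by open balls. Let $\sigma_1,\dots,\sigma_m$ represent the orbits of simplices of its nerve, and let $U_1,\dots,U_m$ be the corresponding intersections.

For a Schottky subgroup $H$, the induced cover of $\CH(\gL(H))$ has convex intersections. Its nerve is therefore contractible, and $H$ acts on it freely and cocompactly. Counting orbits of simplices gives
\[ \chi(H)=\sum_{j=1}^m(-1)^{\dim\sigma_j}\,\eta_H\{S\mid\CH(S)\cap U_j\neq\emptyset\}. \]
Each set on the right is a relatively compact neighborhood of $\gL=\partial\HH^4$. If $c_k\eta_{H_k}\to\delta_\gL$, then $c_k\chi(H_k)\to\chi(\gG)>0$. This is impossible, since a non-trivial free group has $\chi\leq0$. Extending the action to $\HH^n$, we see that $\SC^s(\gG,\HH^n)$ is not dense in $\SC(\gG,\HH^n)$ for any $n\geq4$.
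\end{example}

\end{document}
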